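\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\elaw{\stackrel{d}{=}}
\def\ee{\varepsilon}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\KK{{\cal K}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\huge
{\bf An elementary proof of the small ball estimates in $p$-variation for stable processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent
T.~Simon showed that a real strictly $\alpha$-stable process has a positive and finite small ball constant in $p$-variation whenever $p>\alpha$. We give a short self-contained proof of this theorem. The lower estimate, which was the difficult part, is reduced to its counterpart for the uniform norm by ranking the increments of the path by size. No support theorem is needed, Brownian motion is treated together with the other stable processes, and the finiteness of the $p$-variation comes out of the argument.
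\end{abstract}

\vspace{4mm}

\noindent
{\bf Keywords:} Exit times - $p$-variation - Small ball probabilities - Stable processes.

\vspace{2mm}

\noindent
{\bf MSC 2020:} 60F99, 60G17, 60G52

\section{Introduction}

Let $Z$ be a real strictly stable process of index $\alpha\in(0,2]$, and let $\|Z\|_p$ be its strong $p$-variation on $[0,1]$. The main result of Simon's paper \cite{Si} (Theorem 3 there) states that if $p>1\vee\alpha$ and $|Z|$ is not a subordinator, then
\begin{equation}\label{main}
\lim_{\ee\downarrow 0}\ee^{\frac{p\alpha}{p-\alpha}}\log\pb\left[\|Z\|_p\leq\ee\right]\;=\;-\KK\;\in\;(-\infty,0).
\end{equation}

The existence of the limit in $[-\infty,0)$ follows from a subadditivity argument of Lifshits and Simon \cite{LiSi}. The difficulty is to show that $\KK<\infty$. In \cite{Si}, this is done for $\alpha<2$ by cutting $[0,1]$ into blocks, making the $p$-variation small on each block, and gluing the blocks together. That each block behaves as required with positive probability is derived from the support theorem in $p$-variation of \cite{Si2} and from an adaptation of its method. This in turn rests on Bretagnolle's estimates \cite{Br}. For $\alpha=2$ a separate result is used, the criterion of Stolz \cite{St}.

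The aim of this note is to replace all of this by one observation. Let $D_j$ be the greatest size that $j$ non-overlapping increments of the path can reach simultaneously, so that $\|Z\|_p^p\leq\sum_j D_j^p$. Keeping the path in a strip of width of order $n^{-1/\alpha}$ has probability at least $\delta^n$, for some $\delta>0$, and it controls the first $n$ terms of the series. The other terms take care of themselves: $D_j$ exceeds a large multiple of $j^{-1/\alpha}$ with probability at most $(\delta/2)^j$. A union bound then gives $\|Z\|_p^p=O(n^{1-p/\alpha})$ with probability at least $\delta^n/2$, and this is the lower estimate required for (\ref{main}).

Each tool used here has earlier sources. Bounding a $p$-variation by counting oscillations with exit times is familiar from the work of L\'epingle \cite{Lep} and Pisier and Xu \cite{PX}. Manstavi\v{c}ius \cite{Ma} used it to prove that strong Markov processes have finite $p$-variation, and Lemma \ref{rank} below is a scaled variant of his Lemma 2.7. Lemma \ref{strip} is the lower estimate of Taylor \cite{Ta} and Mogul'ski\u{\i} \cite{Mo} for the uniform norm. It is proved by steering the path towards the origin, a device which also appears in \cite{Si}. The passage to the limit follows \cite{LiSi,Si}, with the standard proof of the relevant case of de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} written out. Our contribution is the reduction of the $p$-variation estimate to the uniform one. None of the results just quoted is assumed: the proof uses only scaling, the c\`adl\`ag paths and the strong Markov property of $Z$.

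\section{Preliminaries and statement of the result}

\subsection{Notation}

Throughout, $Z$ is a non-deterministic real L\'evy process with c\`adl\`ag paths, $Z_0=0$, and $(Z_{ct})_{t\geq0}\elaw(c^{1/\alpha}Z_t)_{t\geq0}$ for all $c>0$. We fix $p>\alpha$ and put
$$q=\frac p\alpha>1,\qquad V_{s,t}=\sup_{s\leq t_0<\dots<t_k\leq t}\ \sum_{i=1}^k|Z_{t_i}-Z_{t_{i-1}}|^p,\qquad V=V_{0,1}=\|Z\|_p^p.$$
By right-continuity, this supremum and the similar ones below can be taken over countable sets of times, so they are measurable. Concatenating partitions gives
\begin{equation}\label{super}
V_{0,s+t}\;\geq\;V_{0,s}+V_{s,s+t}.
\end{equation}
The two terms on the right are independent, and are distributed as $s^qV$ and $t^qV$. If $p\leq1$, then (\ref{super}) is an equality, because adding the point $s$ to a partition cannot decrease the sum. Finally, let
$$\Psi(t)\;=\;-\log\esp\left[e^{-V_{0,t}}\right]\;=\;-\log\esp\left[e^{-t^qV}\right],\qquad C\;=\;\sup_{t>0}\frac{\Psi(t)}{t}.$$

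\subsection{The theorem}

As in \cite{Si}, ``$|Z|$ is a subordinator'' means that $Z$ or $-Z$ has non-decreasing paths.

\begin{theorem}[Simon]\label{thm}
Let $\alpha\in(0,2]$ and $p>\alpha$. Assume that $p\leq1$ or that $|Z|$ is not a subordinator. Then $0<C<\infty$, and {\rm (\ref{main})} holds with
$$\KK\;=\;\frac{p-\alpha}{\alpha}\left(\frac{\alpha C}{p}\right)^{\frac{p}{p-\alpha}}.$$
\end{theorem}

The one case left out, where $p>1$ and $|Z|$ is a subordinator, is a consequence. There $-\log\esp[e^{-\lambda|Z_1|}]$ is strictly concave and proportional to $\lambda^\alpha$, so $\alpha<1$. Since $\|Z\|_p=|Z_1|=\|Z\|_1$, Theorem \ref{thm} with $p=1$ gives a positive finite constant for the exponent $\alpha/(1-\alpha)$. Thus every $p>\alpha$ is covered.

\section{Proof of Theorem \ref{thm}}

For $j\geq1$, set
$$D_j\;=\;\sup\Big\{\min_{1\leq i\leq j}|Z_{t_i}-Z_{s_i}|\ :\ 0\leq s_1<t_1\leq s_2<t_2\leq\dots\leq s_j<t_j\leq1\Big\}.$$
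We have $D_j\leq D_1\leq2\sup_{[0,1]}|Z|<\infty$. In any partition of $[0,1]$, the $j$-th largest absolute increment is at most $D_j$. Therefore
\begin{equation}\label{series}
V\;\leq\;\sum_{j\geq1}D_j^p.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{rank}
For each $\rho>0$ there is $a>0$ such that $\pb[D_j>2aj^{-1/\alpha}]\leq\rho^j$ for all $j\geq1$.
\end{lemma}

\noindent
{\em Proof.} Let $T=\inf\{t\geq0:|Z_t|>1\}$, which is positive by right-continuity. Choose $a$ so large that $\esp[e^{-a^\alpha T}]\leq\rho/e$. Fix $j$, put $r=aj^{-1/\alpha}$, and define
$$\tau_0=0,\qquad\tau_i=\inf\{t\geq\tau_{i-1}:|Z_t-Z_{\tau_{i-1}}|>r\},$$
with $\inf\emptyset=\infty$ and $e^{-\infty}=0$. If $\tau_{i-1}\leq s<t$ and $|Z_t-Z_s|>2r$, then $Z_s$ or $Z_t$ is at distance more than $r$ from $Z_{\tau_{i-1}}$, so $\tau_i\leq t$. By induction, $D_j>2r$ implies $\tau_j\leq1$.

By the strong Markov property and scaling, on $\{\tau_{i-1}<\infty\}$ the gap $\tau_i-\tau_{i-1}$ is independent of the past and distributed as $r^\alpha T$. Since $jr^\alpha=a^\alpha$, Markov's inequality gives
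$$\pb[\tau_j\leq1]\;\leq\;e^j\,\esp\left[e^{-j\tau_j}\right]\;=\;\left(e\,\esp\left[e^{-a^\alpha T}\right]\right)^j\;\leq\;\rho^j.$$
\fin

\begin{lemma}\label{strip}
If $|Z|$ is not a subordinator, there are $b>0$ and $\delta\in(0,1]$ such that $\pb[D_1\leq4bn^{-1/\alpha}]\geq\delta^n$ for all $n\geq1$.
\end{lemma}

\noindent
{\em Proof.} The variable $Z_1$ takes each sign with positive probability. Otherwise, by scaling, all increments of $Z$ would have the same sign and $Z$ would be monotone. Hence, for $b$ large enough,
$$\delta\;=\;\min_{\pm}\ \pb\Big[\sup_{[0,1]}|Z|\leq b,\ \pm Z_1\geq0\Big]\;>\;0.$$
Given the path up to time $k-1$, the event
$$A_k\;=\;\Big\{\sup_{k-1\leq t\leq k}|Z_t-Z_{k-1}|\leq b,\ \ (Z_k-Z_{k-1})\,Z_{k-1}\leq0\Big\}$$
has probability at least $\delta$, so $\pb[A_1\cap\dots\cap A_n]\geq\delta^n$. On this intersection each step $Z_k-Z_{k-1}$ has size at most $b$ and points towards the origin. It follows that $|Z_k|\leq b$ for $k\leq n$, and so $\sup_{[0,n]}|Z|\leq2b$. Rescale $[0,n]$ to $[0,1]$ to conclude.
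\fin

\subsection{End of the proof}

\noindent
{\bf Step 1: $\Psi(t)/t\to C\in(0,\infty)$.} By (\ref{super}), the non-negative function $\Psi$ is superadditive. Thus $\Psi(t)\geq\lfloor t/s\rfloor\Psi(s)$ for all $s,t>0$, and $\Psi(t)/t\to C$ as $t\to\infty$. Since $V\geq|Z_1|^p$, we have $C\geq\Psi(1)>0$. It remains to see that $C<\infty$.

Lemma \ref{rank} and the Borel--Cantelli lemma give $D_j=O(j^{-1/\alpha})$ a.s., so $V<\infty$ a.s.\ by (\ref{series}). If $p\leq1$, then $\Psi$ is additive and $C=\Psi(1)<\infty$.

If $|Z|$ is not a subordinator, take $b$ and $\delta$ from Lemma \ref{strip}, and then $a$ from Lemma \ref{rank} with $\rho=\delta/2$. The event
$$\left\{D_1\leq4bn^{-1/\alpha}\right\}\ \cap\ \bigcap_{j>n}\left\{D_j\leq2aj^{-1/\alpha}\right\}$$
has probability at least $\delta^n-\sum_{j>n}(\delta/2)^j\geq\delta^n/2$. On this event, (\ref{series}) gives
$$V\;\leq\;nD_1^p+\sum_{j>n}D_j^p\;\leq\;Mn^{1-q},\qquad\text{where }M=(4b)^p+\frac{(2a)^p}{q-1}.$$
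Hence $\esp[e^{-n^qV}]\geq e^{-Mn}\delta^n/2$ for all $n$, and $C\leq M+\log(1/\delta)<\infty$.

\medskip

\noindent
{\bf Step 2: the Tauberian argument.} Put $X_t=t^qV$. By Step 1, for each $\lambda>0$,
\begin{equation}\label{laplace}
\esp\left[e^{-\lambda X_t}\right]\;=\;e^{-\Psi(\lambda^{1/q}t)}\;=\;e^{-C\lambda^{1/q}t+o(t)}\qquad(t\to\infty).
\end{equation}
Let $m=C/q$ and fix $u<m<v$. We claim that
\begin{equation}\label{sandwich}
e^{(u-C)t+o(t)}\;\leq\;\pb[X_t\leq vt]\;\leq\;e^{(v-C)t+o(t)}.
\end{equation}
The upper bound is Markov's inequality for $e^{-X_t}$. For the lower bound, let $0<h<1$. Separating the cases $ut\leq X_t\leq vt$, $X_t<ut$ and $X_t>vt$, we get
$$\esp\left[e^{-X_t}\right]\;\leq\;e^{-ut}\,\pb[X_t\leq vt]\;+\;e^{hut}\,\esp\left[e^{-(1+h)X_t}\right]\;+\;e^{-hvt}\,\esp\left[e^{-(1-h)X_t}\right].$$
By (\ref{laplace}), the left side has exponential rate $-C$, and the last two terms have rates
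\begin{align*}
hu-C(1+h)^{1/q}&\;=\;-C-h(m-u)+O(h^2),\\
-hv-C(1-h)^{1/q}&\;=\;-C-h(v-m)+O(h^2).
\end{align*}
For small $h$ both rates are below $-C$. These two terms are then negligible, and (\ref{sandwich}) follows.

Given $\ee>0$, define $t$ by $\ee^p=vt^{1-q}$. Then $\{X_t\leq vt\}=\{\|Z\|_p\leq\ee\}$ and $\ee^{\frac{p\alpha}{p-\alpha}}=v^{\frac1{q-1}}/t$. By (\ref{sandwich}), as $\ee\downarrow0$, all limit points of $\ee^{\frac{p\alpha}{p-\alpha}}\log\pb[\|Z\|_p\leq\ee]$ lie between $v^{\frac1{q-1}}(u-C)$ and $v^{\frac1{q-1}}(v-C)$. Letting $u\uparrow m$ and $v\downarrow m$, we find that the limit exists and equals
$$m^{\frac1{q-1}}(m-C)\;=\;-(q-1)\,m^{\frac q{q-1}}\;=\;-\KK.$$
\fin

\section{Final remarks}

The definition of $C$ as a supremum also gives some information on the constant. Let $\alpha<2$, and write the density of the L\'evy measure as $c_+z^{-\alpha-1}$ for $z>0$ and $c_-|z|^{-\alpha-1}$ for $z<0$. Set $S_t=\sum_{s\leq t}|\Delta Z_s|^p$. The exponential formula for Poisson measures gives
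$$-\log\esp\left[e^{-S_t}\right]\;=\;t\,(c_-+c_+)\int_0^\infty\frac{1-e^{-z^p}}{z^{\alpha+1}}\,dz\;=\;tC_0,\qquad C_0=\frac{c_-+c_+}{\alpha}\,\Gamma(1-\alpha/p).$$

\begin{prop}\label{const}
Under the assumptions of Theorem \ref{thm} and for $\alpha<2$, we have $C=C_0$ if $p\leq1$, and $C>C_0$ if $p>1$.
\end{prop}

\noindent
{\em Proof.} Intervals shrinking to the jump times show that $S_t\leq V_{0,t}<\infty$ a.s. If $p\leq1$, then $\alpha<1$ and $Z$ is the sum of its jumps. The inequality $|x+y|^p\leq|x|^p+|y|^p$ then gives $V_{0,t}=S_t$, so $C=C_0$.

If $p>1$, then $\pb[Z_1>0]>0$, and we can choose $\eta,R>0$ with $\pb[Z_1\geq\eta,\ S_1\leq R]>0$. By independence, $Z_n\geq n\eta$ and $S_n\leq nR$ hold together with positive probability. For large $n$, this event forces $V_{0,n}\geq(n\eta)^p>nR\geq S_n$. Hence $C\geq\Psi(n)/n>C_0$.
\fin

For $p\leq1$, inserting $C_0$ in Theorem \ref{thm} recovers the explicit constant of \cite[Proposition 1]{Si}. For $p>1$, the same expression is the lower bound on $\KK$ which was conjectured in \cite[Section 2.3]{Si} to be its exact value. Proposition \ref{const} shows that this bound is always strict.

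\end{document}
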